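# A dimension-counting proof of the I/O lower bound for hybrid matrix multiplication

Claude

*Autonomous unpublished manuscript*

## Abstract

De Stefani proved I/O lower bounds, valid under recomputation, for non-uniform, non-stationary algorithms that mix Strassen-like and standard matrix multiplication. We give a short proof of his theorem, in both the sequential and the parallel model, with larger constants.

The proof rests on one observation. Multiply, within each sub-problem, every entry of the first factor by every entry of the second. Over sub-problems that are not nested, all the resulting bilinear forms are linearly independent. A dimension count then replaces the analysis of encoder graphs, vertex-disjoint paths and Grigoriev's flow. The argument applies unchanged to base cases of any size.

## 1 Introduction

The cost of multiplying large matrices depends on the number of words moved between memories as well as on the number of arithmetic operations. Lower bounds on this traffic are hardest to prove when values may be recomputed, because a value that is missing from the cache need not be read back.

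This paper concerns *hybrid* algorithms, in which each recursive call chooses independently between a Strassen-like step [12] and a standard cubic algorithm. De Stefani [4] bounded their I/O complexity in terms of certain *maximal sub-problems*. Let $|\mathcal T|$ be the number of elementary products in the standard maximal sub-problems, and $\nu_2$ the number of fast maximal sub-problems. His main theorem states that, for $n\times n$ matrices, a cache of $M$ words and blocks of $B$ words,

$$IO\ \ge\ \max\{2n^2,\ c\,|\mathcal T|M^{-1/2},\ \nu_2M\}\,B^{-1},\qquad c=0.38988\ldots, \tag{1}$$

and that, for $P$ processors and messages of $B_m$ words,

$$IO\ \ge\ \max\{c\,|\mathcal T|M^{-1/2},\ \nu_2M\}\,(PB_m)^{-1}. \tag{2}$$

**Previous and Related Work:** Hong and Kung [5] introduced dominator sets and the division of a schedule into segments, and obtained the $\Omega(n^3/\sqrt M)$ bound for standard algorithms. Irony, Toledo and Tiskin [6] treated the parallel case through the Loomis–Whitney inequality. For schedules without recomputation, Strassen-like algorithms were analyzed by Ballard, Demmel, Holtz and Schwartz [1] and by Scott, Holtz and Schwartz [10], and certain uniform hybrids by Scott [9].

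Bilardi and De Stefani [2] allowed recomputation for Strassen's algorithm. Nissim and Schwartz [8] extended their result to other schemes with a $2\times2$ base. The proof of (1) and (2) in [4], the only one we know, builds on both. It uses a matching property of encoder graphs from [8], two inductions that construct vertex-disjoint paths, Grigoriev's flow, the Loomis–Whitney inequality and a restriction to parsimonious schedules.

The idea of measuring data by the dimension of its span appears in work of Solomonik, Demmel and Hoefler [11] and of Ju, Zhang and Solomonik [7]. Their framework excludes recomputation. The analysis in [7] treats each encoding matrix separately, and for Strassen's algorithm it gives the weaker bound $\Omega(n^{\log_27}/M^{\log_23-1})$.

**Our results:** Theorem 6 proves (1) and (2) with sums in place of the maxima of the two $M$-dependent terms, and with larger constants.

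The proof treats the two encoders jointly. Suppose the available linear forms in the two inputs span spaces $U$ and $V$. Then all products that can be formed lie in a space of dimension $\dim U\cdot\dim V$, and different sub-problems occupy independent parts of it. This gives each segment of a schedule a budget, which the sub-problems must share. Two short lemmas show how much of the budget each sub-problem needs.

We keep the segments of [5], the maximal sub-problems of [4], and the distinction in [2] between values inside and outside a sub-problem. The only external result used is that $2\times2$ matrices cannot be multiplied with six products. It serves only to rule out a redundant product in a seven-product scheme.

**Paper organization:** Sections 2 and 3 define the machines and the algorithms. Section 4 proves the independence property. Section 5 applies it to maximal sub-problems, and Section 6 derives the lower bounds. Two lemmas from Section 5 are proved in the Appendix.

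## 2 Preliminaries

We multiply $n\times n$ matrices $\mathbf A,\mathbf B$ over a ring $\mathcal R$ with $1\ne0$. An algorithm is represented by its computational directed acyclic graph (CDAG). The vertices are the inputs and the results of operations, and each operation has an incoming edge from each of its operands. Every vertex has a path to an output. Each value occupies one word.

**Definition 1 (Dominator set, cover).** A set $D$ of vertices *dominates* a vertex $v$ if every path from an input to $v$ meets $D$, endpoints included. It *generates* $v$ if $v$ is not an input and $D$ dominates all operands of $v$. A finite list $D_1,D_2,\dots$ is a *cover* if every non-input vertex is generated by some $D_j$.

Thus $D$ dominates $v$ if and only if $v\in D$ or $D$ generates $v$.

**I/O model and machine models:** The sequential machine has an initially empty cache of $M$ words and an unbounded slow memory holding the input. Operations take their operands from the cache and leave their results there. An I/O operation transfers at most $B$ words.

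The parallel machine has $P$ processors, each with a local memory of $M$ words, which exchange messages of at most $B_m$ words. Each input entry starts at one processor. Neither the input nor the work has to be balanced. The cost is the largest number of messages sent or received by a processor.

In both models a schedule computes every non-input vertex at least once, and may recompute it any number of times.

## 3 Hybrid matrix multiplication algorithms

We recall the classes studied in [4]. The *order* of a problem is the number of rows of its square factors.

**Standard matrix multiplication algorithms:** For factors $(x_{rk})$ and $(y_{ks})$ of order $m$, these compute all $m^3$ *elementary products* $x_{rk}y_{ks}$. Output $(r,s)$ is the root of a summation tree whose leaves are the $m$ products $x_{rk}y_{ks}$. The trees have arbitrary shapes and are pairwise vertex-disjoint. A problem of order 1 counts as standard.

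**Fast Strassen-like algorithms with base case $2\times2$:** A *scheme* is a polynomial identity for $2\times2$ matrices,

$$XY=\sum_{h=1}^{7}u_h(X)\,v_h(Y)\,W_h, \tag{3}$$

where $u_h,v_h$ are linear forms and $W_h$ are constant matrices. As usual, the coefficients are scalars, that is, elements of the center $K$ of $\mathcal R$. A *fast step* applies (3) to the four blocks of each factor. It encodes the factors of seven sub-problems of half the order, solves these *children*, and decodes their results linearly.

An algorithm is in the class $\mathfrak H$ if it solves each sub-problem, starting with the whole problem, either by a standard algorithm or by a fast step. The choice, including the choice of scheme, may differ from one sub-problem to another. The subclass $\mathfrak{UH}(n_0)$ uses fast steps exactly for the sub-problems of order greater than $n_0$.

## 4 The CDAG of algorithms in $\mathfrak H$

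**Construction:** For a sub-problem $\pi$, let $G_\pi$ consist of the entries of its two factors and all vertices created in solving it. Encoders and decoders may be arbitrary circuits of linear operations.

Let $F$ be the quotient of $K$ by a maximal ideal. Regard the entries of $\mathbf A$ and $\mathbf B$ as indeterminates, and label each vertex with the polynomial over the field $F$ that it computes. Identity (3) remains true over $F$, and the graph is unchanged. All spans and dimensions below are over $F$ and refer to these labels.

The vertices of $G_\pi$ are of three kinds.

- An *$\mathbf A$-linear* vertex is an entry of the first factor of $\pi$, or is computed as a linear combination of $\mathbf A$-linear vertices of $G_\pi$.
- A *$\mathbf B$-linear* vertex is defined in the same way from the second factor.
- A *bilinear* vertex is computed as the product of an $\mathbf A$-linear and a $\mathbf B$-linear vertex of $G_\pi$, or as a linear combination of bilinear vertices of $G_\pi$.

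Call two distinct sub-problems *unrelated* if neither is an ancestor of the other in the recursion. By construction, unrelated sub-problems share no bilinear vertex.

**Properties of the CDAG:** We use Winograd's theorem [13] (see also [3, Chapter 17]): *over any field, no identity of the form (3) has fewer than seven terms.*

**Lemma 1.** *The seven bilinear forms $u_h(X)v_h(Y)$ of a scheme are linearly independent.*

*Proof.* Otherwise one of them is a linear combination of the others. Substituting it into (3) leaves six terms. ∎

For a sub-problem $\pi$ of order $m$, let $\operatorname{Prod}(\pi)$ be the list of all $m^4$ forms $xy$, where $x$ is an entry of the first factor and $y$ is an entry of the second. The algorithm need not compute these forms.

**Lemma 2.** *If $\pi_1,\dots,\pi_t$ are pairwise unrelated, then the concatenation of $\operatorname{Prod}(\pi_1),\dots,\operatorname{Prod}(\pi_t)$ is linearly independent.*

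*Proof.* For the whole problem, $\operatorname{Prod}$ is a list of distinct monomials. Starting from there, we reach a family containing $\pi_1,\dots,\pi_t$ by repeatedly replacing a sub-problem $\pi$ with its seven children. It suffices to show that one replacement preserves independence.

For a position $p$ within a block, let $X_p$ be the $2\times2$ matrix of the entries at position $p$ in the four blocks of the first factor of $\pi$. Define $Y_q$ likewise for the second factor. Then $\operatorname{Prod}(\pi)$ splits into disjoint groups of 16, one for each pair $(p,q)$, consisting of the products of an entry of $X_p$ and an entry of $Y_q$.

The lists of the children consist of the forms $u_h(X_p)v_h(Y_q)$. For fixed $(p,q)$, Lemma 1 says that these are seven independent combinations of the members of group $(p,q)$. Replacing disjoint groups of an independent list by independent combinations of their members leaves the list independent. ∎

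In particular, the entries of each factor of a sub-problem are linearly independent.

## 5 Maximal sub-problems and their properties

**Definition 2 (Maximal sub-problems [4]).** A sub-problem of order at least $2\sqrt M$, possibly the whole problem, is a *maximal sub-problem* (MSP)

- of *Type 1* if it is solved by a standard algorithm;
- of *Type 2* if it is solved by a fast step whose children have order less than $2\sqrt M$.

(The definition in [4] prints the threshold once as $2M$, although its proof uses $2\sqrt M$. The larger threshold would only remove MSPs and weaken the theorem.)

Let $P_1,P_2,\dots$ be the MSPs. Write $n_i$ for the order of $P_i$, $\mathbf A_i,\mathbf B_i$ for its factors, and $G_i$ for its sub-CDAG. Let $\nu_2$ be the number of Type 2 MSPs, and let $|\mathcal T|=\sum_{\text{Type 1}}n_i^3$.

Distinct MSPs are unrelated. A sub-problem of order $m\ge2\sqrt M$ that is not an MSP has seven children of order $m/2\ge2\sqrt M$. Since $7(m/2)^2\ge m^2$, induction gives

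$$\sum_i n_i^2\ \ge\ n^2\qquad\text{whenever } n\ge2\sqrt M. \tag{4}$$

**Properties of MSPs and their sub-CDAGs:** Let $D$ be a set of vertices. Let $U(D)$ and $V(D)$ be the spans of its $\mathbf A$-linear and $\mathbf B$-linear vertices, and put

$$U_i(D)=U(D)\cap\operatorname{span}(\text{entries of }\mathbf A_i),\qquad V_i(D)=V(D)\cap\operatorname{span}(\text{entries of }\mathbf B_i).$$

By induction along the CDAG, every $\mathbf A$-linear vertex dominated by $D$ lies in $U(D)$, and similarly for $\mathbf B$. Hence:

$$\text{every linear vertex of }G_i\text{ dominated by }D\text{ lies in }U_i(D)\text{ or }V_i(D),\text{ according to its kind.} \tag{5}$$

Let $d_i(D)$ be the number of bilinear vertices of $G_i$ in $D$. The *share* of $P_i$ in $D$ is

$$w_i(D)=d_i(D)+\frac{\dim U_i(D)\cdot\dim V_i(D)}{M}.$$

If $D$ has $d$ bilinear and $e$ linear vertices, its *budget* is

$$\varphi(D)=d+\frac{e^2}{4M}.$$

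For spaces $U,V$ of linear forms in $\mathbf A$ and in $\mathbf B$ respectively, write $UV$ for the span of the products $uv$ with $u\in U$, $v\in V$. The two sets of variables are disjoint, so $\dim UV=\dim U\cdot\dim V$.

**Lemma 3.** *Every set $D$ satisfies $\sum_i w_i(D)\le\varphi(D)$.*

*Proof.* The MSPs share no bilinear vertex, so $\sum_i d_i(D)\le d$. The space $U_i(D)V_i(D)$ lies in the span of $\operatorname{Prod}(P_i)$, so by Lemma 2 the sum of these spaces is direct. All of them lie in $U(D)V(D)$. Since $\dim U(D)+\dim V(D)\le e$,

$$\sum_i\dim U_i(D)\cdot\dim V_i(D)\ \le\ \dim U(D)\cdot\dim V(D)\ \le\ e^2/4. \qquad ∎$$

The next two lemmas each concern a single MSP. They take the places of the Loomis–Whitney and Grigoriev-flow arguments of [4].

**Lemma 4 (Proof in Appendix A.1).** *For every cover $(D_j)$ and every Type 1 MSP $P_i$,*

$$\sum_j w_i(D_j)\ \ge\ \frac{2n_i^3}{\sqrt M}-n_i^2 .$$

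**Lemma 5 (Proof in Appendix A.2).** *For every cover $(D_j)$ and every Type 2 MSP $P_i$,*

$$\sum_j w_i(D_j)\ \ge\ n_i^2 .$$

## 6 I/O lower bounds for algorithms in $\mathfrak H$ and $\mathfrak{UH}(n_0)$

**Theorem 6.** *Let $\mathcal A\in\mathfrak H$ multiply two $n\times n$ matrices, with recomputation allowed. On the sequential machine,*

$$IO_{\mathcal A}(n,M,B)\ \ge\ \max\Big\{2n^2,\ \ \frac34\,\frac{|\mathcal T|}{\sqrt M}+2\nu_2M\Big\}\,B^{-1}. \tag{6}$$

*On the parallel machine,*

$$IO_{\mathcal A}(n,M,B_m,P)\ \ge\ \Big(\frac58\,\frac{|\mathcal T|}{\sqrt M}+\nu_2M\Big)(PB_m)^{-1}. \tag{7}$$

*In particular, (1) and (2) hold.*

*Proof.* Regard the cache of the sequential machine as the local memory of a single processor. A *load* is the arrival of one word in a local memory, from slow memory or from another processor. We treat the words of a block or message as arriving one at a time.

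Fix a schedule, and let $Q$ be its total number of loads. A sequential schedule makes at least $Q/B$ I/O operations, and $Q\ge2n^2$ because every input must be loaded. In a parallel schedule, some processor receives at least $Q/(PB_m)$ messages. If $n<2\sqrt M$, there are no MSPs and we are done, so assume $n\ge2\sqrt M$.

*The schedule gives a cover.* Cut the execution of each processor into segments, immediately after every $M$-th load it makes. For each segment $j$ of each processor, let $D_j$ consist of the vertices held in that processor's memory when the segment starts, together with those loaded during the segment. Then $|D_j|\le2M$.

By induction on time, $D_j$ dominates every value held in that memory during the segment. It therefore generates every vertex computed in the segment. So the sets $D_j$ form a cover.

*The loads pay for the budgets.* Let $S$ be the total number of input words initially in local memories. We claim that

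$$\sum_j\varphi(D_j)\ \le\ 2Q+S/4. \tag{8}$$

Among sets of at most $2M$ vertices, adding a vertex increases $\varphi$ by at most 1, because $x^2/(4M)$ has slope at most 1 on $[0,2M]$. So the loads made within the segments contribute at most $Q$ to the sum.

It remains to count the budgets of the starting contents. A processor's first segment starts with some number $s\le M$ of inputs, whose budget is $s^2/(4M)\le s/4$. Every later segment starts with a budget of at most $M$, which we charge to the $M$ loads of the preceding segment. This proves (8).

*The MSPs exhaust the budgets.* Let $N_1$ and $N_2$ be the sums of $n_i^2$ over the MSPs of Type 1 and Type 2. Lemmas 3, 4 and 5, together with (8), give

$$2Q+\frac S4\ \ge\ \sum_i\sum_j w_i(D_j)\ \ge\ \frac{2|\mathcal T|}{\sqrt M}-N_1+N_2. \tag{9}$$

Since every $n_i\ge2\sqrt M$, we have $N_1\le|\mathcal T|/(2\sqrt M)$ and $N_2\ge4M\nu_2$.

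On the sequential machine $S=0$. Hence $2Q\ge\frac32|\mathcal T|/\sqrt M+4M\nu_2$, which gives (6).

On the parallel machine $S=2n^2\le2(N_1+N_2)$ by (4). Hence

$$2Q\ \ge\ \frac{2|\mathcal T|}{\sqrt M}-\frac32N_1+\frac12N_2\ \ge\ \frac54\,\frac{|\mathcal T|}{\sqrt M}+2M\nu_2,$$

which gives (7). ∎

The parallel model of [4] allows any initial distribution of the input. We have taken this to mean that each entry is stored once, since (2) fails if copies are free. For example, take $n$ a large multiple of 16, $M=\lfloor n^2/5\rfloor$ and $P=256$. Giving each processor $n/16$ rows of $\mathbf A$ and $n/16$ columns of $\mathbf B$ lets the standard algorithm run without communication. With free copies we still have $S\le PM$, so (9) shows that some processor receives at least $\big(\frac34|\mathcal T|/\sqrt M+2\nu_2M\big)/P-M/8$ words.

**I/O lower bound for uniform algorithms:** The closed form in [4] follows by counting MSPs.

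**Theorem 7.** *Let $\mathcal A\in\mathfrak{UH}(n_0)$, let $n$, $n_0$ and $\sqrt M$ be powers of two, and suppose $n\ge m:=\max\{n_0,2\sqrt M\}$. Put*

$$L=\Big(\frac nm\Big)^{\log_27}\Big(\max\Big\{1,\frac{n_0}{2\sqrt M}\Big\}\Big)^3M .$$

*The sequential cost is at least $\max\{2n^2,L\}/B$, and the parallel cost is at least $L/(PB_m)$.*

*Proof.* There are $(n/m)^{\log_27}$ MSPs, all of order $m$. If $n_0\ge2\sqrt M$, they are of Type 1 and $|\mathcal T|/\sqrt M=8L$. Otherwise they are of Type 2 and $\nu_2M=L$. Apply Theorem 6. ∎

**On the tightness of the bound:** Matching upper bounds are discussed in [4]. They are independent of the lower-bound proof, and we do not revisit them.

**Generalization to other base cases:** Consider a scheme over a field that multiplies $b\times b$ matrices with $r$ products, where $b\ge2$. Call it *irredundant* if its products are linearly independent and all are used in the decoding. Any scheme can be made irredundant by deleting products and adjusting the decoder.

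**Theorem 8.** *Theorem 6 remains true if each fast step may use any irredundant scheme, with any base size.*

*Proof.* The conclusion of Lemma 1 is now a hypothesis. The proof of Lemma 2 goes through with groups of $b^4$ forms, each replaced by $r$ independent combinations. Inequality (4) holds because $r\ge b^2$, as the $b^2$ entries of a matrix product are linearly independent. No other step uses the size of the base case. ∎

For example, apply one such scheme at all levels, with $n\ge2\sqrt M$ a power of $b$. The MSPs are of Type 2 and have order less than $2b\sqrt M$. For $B=1$, Theorem 8 gives

$$IO\ \ge\ \frac{2M}{r}\Big(\frac{n}{2\sqrt M}\Big)^{\log_br},$$

with recomputation allowed. The extension outlined in [4] requires additional disjointness and connectivity properties of the encoders.

## 7 Conclusion

The I/O lower bound for hybrid matrix multiplication follows from the linear independence of the products in a scheme. Independence passes through any recursion tree, and it limits the total share that the sub-problems can draw from one segment. Recomputing an encoded value does not help, because it does not enlarge the span of the available values. One count therefore covers both types of sub-problem, both machine models and all base sizes.

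## Appendix A: Proofs of technical lemmas

Fix an MSP $P_i$, and write $m=n_i$, $\mathbf A_i=(x_{rk})$ and $\mathbf B_i=(y_{ks})$. By Lemma 2, we may treat the $x_{rk}$ and $y_{ks}$ as distinct indeterminates.

### A.1 Proof of Lemma 4

Let $\alpha_{jr}$ be the number of entries of row $r$ of $\mathbf A_i$ that lie in $U_i(D_j)$. Let $\beta_{js}$ be the number of entries of column $s$ of $\mathbf B_i$ that lie in $V_i(D_j)$. The entries are independent, so

$$\sum_r\alpha_{jr}\le\dim U_i(D_j),\qquad\sum_s\beta_{js}\le\dim V_i(D_j). \tag{10}$$

In the summation tree of output $(r,s)$, *mark* the root and every vertex that belongs to some $D_j$. Let $\mu_{rs}$ be the number of marked vertices. The trees are disjoint, so

$$\sum_{r,s}\mu_{rs}\ \le\ m^2+\sum_j d_i(D_j). \tag{11}$$

For each marked vertex of this tree, choose an index $j$ such that $D_j$ generates it. Let $J$ be the set of chosen indices, so $|J|\le\mu_{rs}$.

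Every leaf is generated by some $D_j$ with $j\in J$. To see this, take the first marked vertex on the path from the leaf to the root (possibly the leaf itself), and let $j$ be its index. The vertices below it on this path are not in $D_j$. Going down the path, each of them is dominated by $D_j$, and hence generated by it.

If $D_j$ generates the leaf $x_{rk}y_{ks}$, then $x_{rk}\in U_i(D_j)$ and $y_{ks}\in V_i(D_j)$ by (5). So $D_j$ generates at most $\min\{\alpha_{jr},\beta_{js}\}$ of the $m$ leaves. By the arithmetic–geometric mean inequality,

$$\frac{2m}{\sqrt M}\ \le\ \sum_{j\in J}2\sqrt{\frac{\alpha_{jr}\beta_{js}}{M}}\ \le\ \sum_{j\in J}\Big(1+\frac{\alpha_{jr}\beta_{js}}M\Big)\ \le\ \mu_{rs}+\sum_j\frac{\alpha_{jr}\beta_{js}}M .$$

Summing over $(r,s)$ and using (10) and (11) gives $2m^3/\sqrt M\le m^2+\sum_jw_i(D_j)$. ∎

### A.2 Proof of Lemma 5

Each of the $m^2$ outputs $c_{rs}=\sum_kx_{rk}y_{ks}$ is dominated by some $D_j$. It therefore suffices to show that any set $D$ dominates at most $w_i(D)$ of them. Write $U=U_i(D)$ and $V=V_i(D)$. The outputs are linearly independent; let $O$ be their span.

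Let $E$ be the span of the bilinear vertices of $G_i$ that belong to $D$. Every bilinear vertex of $G_i$ dominated by $D$ lies in $E+UV$, by induction along the CDAG. Indeed, such a vertex belongs to $D$, or is a product lying in $UV$ by (5), or is a linear combination of earlier such vertices. Passing to the quotient by $UV$, we see that the number of dominated outputs is at most

$$d_i(D)+\dim(O\cap UV). \tag{12}$$

To bound the second term, define

$$U^\circ=\Big\{\rho\in F^m:\ \sum_r\rho_rx_{rk}\in U\text{ for all }k\Big\},\qquad V^\circ=\Big\{\sigma\in F^m:\ \sum_s\sigma_sy_{ks}\in V\text{ for all }k\Big\}.$$

The space $U$ contains $m$ copies of $U^\circ$ in disjoint sets of variables, one for each $k$. Hence $\dim U^\circ\le(\dim U)/m$, and likewise $\dim V^\circ\le(\dim V)/m$.

Suppose $f=\sum_{r,s}\lambda_{rs}c_{rs}$ lies in $UV$. The coefficient of $y_{ks}$ in any element of $UV$ belongs to $U$, and in $f$ this coefficient is $\sum_r\lambda_{rs}x_{rk}$. So every column of the matrix $(\lambda_{rs})$ lies in $U^\circ$. Symmetrically, every row lies in $V^\circ$. The matrices with these two properties form the space $U^\circ\otimes V^\circ$. Since $m^2\ge M$,

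$$\dim(O\cap UV)\ \le\ \dim U^\circ\cdot\dim V^\circ\ \le\ \frac{\dim U\cdot\dim V}{m^2}\ \le\ \frac{\dim U\cdot\dim V}{M}.$$

Thus (12) is at most $w_i(D)$. ∎
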